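\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd,longtable,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
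\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On Multivalued Formal Groups in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify one-dimensional $n$-valued formal groups over algebraically closed fields of arbitrary characteristic. Up to repeating its values, each of them is the quotient of an ordinary formal group by a finite group of automorphisms, and this pair is unique. In characteristic $p$ the answer is therefore governed by the finite subgroups of the Morava stabilizer groups. It follows that Kholodov's conjecture on elementary laws, recently proved by Kornev in characteristic zero, holds over every integral domain. We then pass to rings. After inverting $n$, the universal ring of commutative $n$-valued formal groups is, modulo nilpotents, a product of polynomial rings indexed by the divisors of $n$, and the factor classifying separable laws is itself polynomial. At every prime, we identify the commutative deformations of a separable law with those of the associated pair. Such a law lifts to characteristic zero exactly when its finite group is cyclic.
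\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Lazard proved that one-dimensional formal groups over an algebraically closed field are classified by their height, and that the universal commutative formal group law is defined over a polynomial ring \cite{lazard1955}. It is natural to ask for the corresponding results when the sum of two points is allowed to take several values.

Multivalued formal groups were introduced by Buchstaber and Novikov in their study of characteristic classes in cobordism \cite{bn1971}. An $n$-valued formal group is a monic polynomial $P(z;x,y)$ of degree $n$ in $z$, whose roots are the values of $x*y$, subject to unit and associativity axioms. The basic example is
\[
p_n(z;u^n,v^n)=\prod_{\zeta^n=1}\bigl(z-(u+\zeta v)^n\bigr).
\]
A law is called \emph{elementary} if, like $p_n$, it is homogeneous of degree $n$ in $z,x,y$.

The classification problem has been studied mainly over $\QQ$-algebras. Buchstaber solved it there for $n=2$ \cite{buchstaber1975}. Kholodov treated $n=3$ over domains, classified the elementary laws for $n\le 8$, and conjectured that the elementary laws are exactly the $p_m^{n/m}$ with $m\mid n$ \cite[Conjecture~6.4]{kholodov1981}, \cite{kholodov1984}. The strongest result known to us is due to Kornev \cite[Theorems~1.2 and~1.3]{kornev2026}. He shows that every $n$-valued formal group over a reduced $\QQ$-algebra is commutative, and that over a $\QQ$-algebra which is a domain it is strictly isomorphic to some $p_m^{n/m}$. His proof uses normalized traces, centralizers of differential operators and Puiseux expansions, all of which require characteristic zero. His classification is also false in positive characteristic: see Example~\ref{ex:multiplicative}.

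Our first result solves the problem in all characteristics. Neither commutativity nor the existence of inverses is assumed.

\begin{theorem*}[Classification]
Let $P$ be an $n$-valued formal group over an algebraically closed field $k$. There are a formal group law $G$ over $k$, a finite subgroup $H\subset\Aut(G)$ of order $m\mid n$, and a series $\pi$ with $k\ps{u}^H=k\ps{\pi}$, such that
\[
P\bigl(z;\pi(u),\pi(v)\bigr)=\prod_{h\in H}\bigl(z-\pi(G(u,h(v)))\bigr)^{n/m}.
\]
The triple $(G,H,\pi)$ is unique up to a change of the coordinate $u$.
\end{theorem*}

In characteristic $p$, the isomorphism classes are thus the $p_m^{n/m}$ with $p\nmid m$, together with one class for each height $\ell<\infty$ and each conjugacy class of subgroups of order dividing $n$ in the Morava stabilizer group $\mathbb{S}_\ell$. The finite subgroups of $\mathbb{S}_\ell$ are known \cite{hewett1995,bujard2012}. We also deduce that Kholodov's conjecture holds over every integral domain, and that $n$-valued formal groups over any reduced ring are commutative.

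Next we allow nilpotents in the base. Let $\B_n$ be the ring classifying commutative $n$-valued formal groups; $\B_2$ is the Buchstaber ring of \cite{cdfh2024}. Call a law \emph{separable} if $P$ has nonzero discriminant over every residue field of the base.

\begin{theorem*}[Lazard-type]
There is a decomposition $\B_n[1/n]\cong\prod_{m\mid n}\B_{n,m}$ with
\[
(\B_{n,m})_{\mathrm{red}}\cong\ZZ[1/n][y_m,y_{2m},y_{3m},\ldots].
\]
The factor $\B_{n,n}$ is reduced. More precisely, over every $\ZZ[1/n]$-algebra, commutative separable $n$-valued formal groups correspond bijectively to formal group laws all of whose monomials have degree $\equiv1\pmod n$.
\end{theorem*}

At primes dividing $n$ we obtain the following local result.

\begin{theorem*}[Lubin--Tate-type]
Let $R$ be a complete Noetherian local ring with algebraically closed residue field. Every commutative separable $n$-valued formal group over $R$ comes from a triple $(G,H,\pi)$ over $R$ with $|H|=n$. A separable law over an algebraically closed field of characteristic $p$ lifts to a complete Noetherian local domain of characteristic zero with the same residue field if and only if $H$ is cyclic.
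\end{theorem*}

We do not determine the nilradical of $\B_{n,m}$ for $m<n$, which is already nonzero for $n=2$, nor the deformations of inseparable laws.

The method is adapted from Huang's work on $\eta$-periodic formal ternary laws \cite{huang2026}. There an ordinary formal group law is recovered from a $4$-valued one in three steps. One specializes the law until it splits. One singles out a root by its leading term, so that associativity of the polynomial becomes an identity for that root. Finally one inverts a one-variable specialization of the root. Huang splits the law on a diagonal by a square root, which needs $1/2$. We expand around a generic point instead, where a root can be singled out in any characteristic and for any $n$. To do so we use that left and right translations commute, a fact that Kornev exploits for differential operators. The passage from a generically defined law to a regular one is in the spirit of Weil's theorem on birational group laws \cite{weil1955}. The proofs do not depend on the results of \cite{huang2026} or \cite{kornev2026}.

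The paper is organized as follows. Section~\ref{sec:multivalued} recalls the definitions and the coset construction. In Section~\ref{sec:reconstruction} we construct $(G,H,\pi)$ over an extension of the base field, and in Section~\ref{sec:fields} we prove uniqueness and descend. Section~\ref{sec:buchstaber-ring} contains the Lazard-type theorem and Section~\ref{sec:deformations} the Lubin--Tate-type theorem. Appendix~\ref{app:cocycles} proves a lemma on rational cocycles.

\subsection*{Table of Notation}
\begingroup\small
\begin{longtable}{@{}lp{7.8cm}r@{}}
$P,\;P^{(2)}$ & an $n$-valued law and its iterate & \S\ref{subsec:definitions}\\
$P_{G,H,\pi},\;P_G$ & coset laws & \S\ref{subsec:coset}\\
$L,\;L_m$ & Lazard ring and its $m$-equivariant quotient & \S\ref{subsec:coset}\\
$\Omega,\;\OO,\;\nn$ & field of the generic point, ring of values, infinitesimals & \S\ref{subsec:points}\\
$\B_n,\;\B_{n,m}$ & universal ring and its factors away from $n$ & \S\ref{subsec:lazard}\\
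$R\{u\}$ & series with poles allowed in a small ideal & \S\ref{subsec:small}
\end{longtable}
\endgroup

\subsection*{Convention}
Rings are commutative. Formal group laws (FGLs) are one-dimensional and commutative unless stated otherwise. A \emph{coordinate change} is a power series in one variable with zero constant term and invertible linear coefficient.

\section{Multivalued Formal Groups}\label{sec:multivalued}

\subsection{Definitions}\label{subsec:definitions}

Let $P(z;x,y)\in R\ps{x,y}[z]$ be monic of degree $n$ with $P(z;0,0)=z^n$. By Weierstrass division, $R\ps{x,y,s}/(P(s;x,y))$ is free of rank $n$ over $R\ps{x,y}$. We write $\prod_{s\in x*y}$ for the norm of this extension, also in the presence of further variables.

\begin{definition}
The polynomial $P$ is an \emph{$n$-valued formal group}, or \emph{law}, over $R$ if it satisfies the following axioms.
\begin{enumerate}
\item \textbf{(Unit)} $P(z;x,0)=(z-x)^n$ and $P(z;0,y)=(z-y)^n$.
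\item \textbf{(Associativity)} $\prod_{s\in x_1*x_2}P(z;s,x_3)=\prod_{s\in x_2*x_3}P(z;x_1,s)$.
\end{enumerate}
We denote the polynomial in (2) by $P^{(2)}(z;x_1,x_2,x_3)$. The law is \emph{commutative} if $P(z;x,y)=P(z;y,x)$. Over a field $k$, its \emph{rank} is the number of distinct roots of $P$ in an algebraic closure of $\Frac k\ps{x,y}$. A law over $R$ is \emph{separable} if it has rank $n$ over every residue field of $R$. A coordinate change $\varphi$ transports $P$ to the \emph{isomorphic} law $\varphi_*P$ given by
\[
(\varphi_*P)(z;\varphi(x),\varphi(y))=\prod_{s\in x*y}(z-\varphi(s)).
\]
\end{definition}

By the unit axiom we can write
\begin{equation}\label{eq:A}
P(x+s;x,y)=s^n+yA(s,x,y),\qquad a_P(x):=A(0,x,0),
\end{equation}
where $A$ is polynomial in $s$.

\begin{remark}\label{rem:norm}
Let $e:R\ps{x_1,x_2,x_3}\to S$ be a ring homomorphism. Suppose that $e(P(s;x_1,x_2))=\prod_i(s-s_i)$ and that $e$ extends to homomorphisms $e_i$ on $R\ps{x_1,x_2,x_3,s}$ with $e_i(s)=s_i$. Weierstrass division gives $e(P^{(2)})=\prod_ie_i(P(z;s,x_3))$. If we are given just one extension $e_1$ killing $P(s;x_1,x_2)$, then $e_1(P(z;s,x_3))$ divides $e(P^{(2)})$, since an element divides its norm. The same statements hold for the other bracketing.
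\end{remark}

\subsection{Ordinary formal groups}

We use the following classical facts \cite{lazard1955,hazewinkel1978}.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item Every one-dimensional formal group law over a field is commutative.
\item The universal FGL $u+v+\sum a_{ij}u^iv^j$ is defined over $L\cong\ZZ[y_1,y_2,\ldots]$, where $\deg a_{ij}=i+j-1$ and $\deg y_i=i$.
\item Over a $\QQ$-algebra every FGL has a unique logarithm. Over a domain of characteristic zero, $h\mapsto h'(0)$ is injective on automorphisms.
\item Over an algebraically closed field $k$ of characteristic $p$, an FGL is determined up to isomorphism by its height $\ell\in\{1,2,\ldots,\infty\}$. Height $\infty$ is that of the additive law, whose endomorphism ring is the twisted power series ring $k\{\!\{F\}\!\}$ in the Frobenius. For $\ell<\infty$ the endomorphism ring is the maximal order of a division algebra over $\QQ_p$, its unit group is denoted $\mathbb{S}_\ell$, and $h'(0)\in\FF_{p^\ell}$ for every endomorphism $h$.
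\end{enumerate}
\end{theorem}

\subsection{The coset construction}\label{subsec:coset}

The following is the formal version of the coset construction of \cite{bn1971,buchstaber2006}.

\begin{definition}
Let $R$ be a field or a complete Noetherian local ring. A \emph{coset datum} of order $m$ over $R$ is a triple $(G,H,\pi)$, where $G$ is an FGL, $H\subset\Aut(G)$ is a subgroup of order $m$ whose elements remain distinct over the residue field, and $\pi\in u^mR\ps{u}^\times$ is $H$-invariant.
\end{definition}

The ring $R\ps{u}$ is free over $R\ps{\pi}$ with basis $1,\ldots,u^{m-1}$, and the differences of the series $h(u)$ are non-zero-divisors. By Vandermonde's determinant, $R\ps{u}^H=R\ps{\pi}$ and $R\ps{u,v}^{H\times H}=R\ps{\pi(u),\pi(v)}$. Hence, for given $(G,H)$, the possible $\pi$ are the series $\psi(\prod_hh(u))$ with $\psi$ a coordinate change. Moreover
\[
P_{G,H,\pi}(z;\pi(u),\pi(v)):=\prod_{h\in H}\bigl(z-\pi(G(u,h(v)))\bigr)
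\]
defines a polynomial in $R\ps{x,y}[z]$. It is a commutative $m$-valued law: at $(\pi(u),\pi(v),\pi(w))$, both sides of the associativity axiom have the roots $\pi(G(u,G(h_1(v),h_2(w))))$ with $h_1,h_2\in H$.

Suppose that $R=k$ is a field. The $h(u)$ are all the roots of the Weierstrass polynomial of $\pi(T)-\pi(u)$, and they are simple. Thus $\pi$ determines $H$, and $\pi'\ne0$. Consequently
\begin{equation}\label{eq:generic-coordinate}
v\longmapsto\pi(G(u,v))-\pi(u)\quad\text{is a coordinate change over }k\ls{u}.
\end{equation}
It follows that $P=P_{G,H,\pi}$ and $P^{(2)}$ have no repeated roots. It also follows that $P(\pi(u);\pi(u),\pi(v))$ has order exactly $m$ in $v$, that is, $a_P\ne0$.

\begin{definition}
An FGL over any ring is \emph{$m$-equivariant} if all its monomials have degree $\equiv1\pmod m$. For such a law $G$, put
\[
P_G(z;u^m,v^m):=\prod_{\zeta^m=1}\bigl(z-G(u,\zeta v)^m\bigr).
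\]
\end{definition}

The universal $m$-equivariant FGL is defined over the quotient of $L$ by all homogeneous elements of degree not divisible by $m$, which is
\[
L_m=\ZZ[y_m,y_{2m},\ldots].
\]
In the universal case the product has coefficients in $L_m$, being symmetric in the roots of unity. Over an algebraic closure of $\Frac L_m$ it is the coset law of $(G,\mu_m,u^m)$. So $P_G$ is a commutative law over any ring, and it is separable if $m$ is invertible. Expanding the product at $z=u^m$ gives
\begin{equation}\label{eq:aP}
a_{P_G}(u^m)=-m^mu^{m(m-1)}\,\partial_vG(u,0)^m.
\end{equation}

\begin{example}\label{ex:multiplicative}
The multiplicative group, with $H=\{\pm1\}$ and $\pi=u^2/(1+u)$, gives
\[
P=z^2-(2x+2y+xy)z+(x-y)^2.
\]
In characteristic $2$ this law is still separable, whereas $p_2=p_1^2$ has rank one. The cover $\pi$ is wildly ramified there.
\end{example}

\section{From Multivalued Laws to FGLs}\label{sec:reconstruction}

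Throughout this section $k$ is algebraically closed and $P$ is an $n$-valued law of rank $m$ over $k$. We construct a coset datum for $P$ over an extension field $\Omega$.

\subsection{Points}\label{subsec:points}

Let $\Omega$ be an algebraic closure of $k\ls{b}$, and let $\mm\subset\Omega$ be the maximal ideal of the integral closure of $k\ps{b}$. Let $\OO$ be the integral closure of $\Omega\ps{t_1,t_2,t_3}$ in an algebraic closure of its fraction field. It is the filtered union of its subrings finite over $\Omega\ps{t_1,t_2,t_3}$, which are complete local domains. So $\OO$ is local with residue field $\Omega$. We denote its maximal ideal by $\nn$. Every monic polynomial over $\OO$ splits.

A \emph{point} is an element of $\mm+\nn$. A power series $f$ over $k$ can be evaluated at a tuple of points $a+\xi$, with $a_i\in\mm$ and $\xi_i\in\nn$: write $f(x+X)=\sum_\alpha f_\alpha(x)X^\alpha$ and put $f(a+\xi)=\sum_\alpha f_\alpha(a)\xi^\alpha$. This is a ring homomorphism. For fixed $a$, it is the value at $\xi$ of a power series over $\Omega$.

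For points $q_1,q_2$, let $q_1*q_2$ be the set of roots of $P(z;q_1,q_2)$ in $\OO$. Reduction modulo $\nn$ maps it onto $\bar q_1*\bar q_2\subset\mm$, so it consists of points. We extend $*$ to sets by taking unions. The axioms and Remark~\ref{rem:norm} give
\[
q*0=0*q=\{q\},\qquad(q_1*q_2)*q_3=q_1*(q_2*q_3).
\]

\begin{lemma}\label{lem:count}
If $\xi,y\in\nn$ and $y\ne0$, then $(b+\xi)*y$ and $y*(b+\xi)$ are subsets of $b+\nn$ with exactly $m$ elements.
\end{lemma}
\begin{proof}
Write a nonzero $f\in k\ps{X,Y}$ as $Y^jf_1$ with $f_1(X,0)\ne0$. Then $f_1(b+\xi,y)$ reduces to $f_1(b,0)\ne0$. So evaluation at $(b+\xi,y)$ is injective, and it preserves the number of distinct roots. The other case is symmetric.
\end{proof}

We write $\Omega\ps{u,v}^\perf$ for the union of the rings $\Omega\ps{u^{1/p^j},v^{1/p^j}}$ in characteristic $p$, and for $\Omega\ps{u,v}$ in characteristic zero. We use the same notation for any number of variables. Such series can be evaluated on $\nn$. An element which is integral over $\Omega\ps{u,v}$ and purely inseparable over its fraction field lies in $\Omega\ps{u,v}^\perf$.

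\subsection{Inverting a translation}

Translation by $b$ is multivalued near $0$. The first observation is that its inverse is single-valued.

\begin{lemma}\label{lem:inverse}
There are nonzero series $\lambda,\lambda_1\in\Omega\ps{t}^\perf$ without constant term such that, for all $\xi,t\in\nn$,
\[
b+t\in\xi*b\iff\xi=\lambda(t),\qquad b+t\in b*\xi\iff\xi=\lambda_1(t).
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to construct $\lambda$. The series $P(0;b,Y)\in k\ps{b,Y}$ is congruent to $(-Y)^n$ modulo $b$. By Weierstrass preparation there is $c\in\mm$ with $0\in b*c$.

Fix $t\in\nn$. Since $(b+t)*c$ reduces onto $b*c$, it contains some $\xi_0\in\nn$. Suppose that $b+t\in\xi*b$ with $\xi\in\nn$. Then $\xi_0\in(\xi*b)*c=\xi*(b*c)$, so $\xi_0\in\xi*d$ for some $d\in b*c\subset\mm$. Reducing modulo $\nn$ gives $d=0$, and hence $\xi=\xi_0$. Thus there is at most one such $\xi$.

Now consider $W(X,t):=P(b+t;X,b)\in\Omega\ps{X,t}$. We have $W(0,t)=t^n$. We also have $W(X,0)\ne0$, because the series $P(y;x,y)$ is nonzero, as one sees at $y=0$. So $W$ is a unit times a distinguished polynomial in $X$ of some degree $r\ge1$. For $t=t_1$, the roots of this polynomial lie in $\nn$, and we have just shown that they coincide. It therefore equals $(X-\lambda(t))^r$ with $\lambda\in\Omega\ps{t}^\perf$. The equation $W(0,t)=t^n$ shows that $\lambda\ne0$ and $\lambda(0)=0$.
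\end{proof}

Write $\lambda(t)=\pi(t^\gamma)$ with $\pi\in\Omega\ps{u}$ and $\pi'\ne0$. Here $\gamma\in p^{\ZZ}$ in characteristic $p$, and $\gamma=1$ in characteristic zero. Put
\[
\pt{u}:=b+u^{1/\gamma},\qquad\rho(v):=\lambda_1(v^{1/\gamma}).
\]
The map $u\mapsto\pt{u}$ is a bijection from $\nn$ to $b+\nn$, and for $\xi\in\nn$ we have
\begin{equation}\label{eq:fibres}
\xi*b=\{\pt{r}\mid\pi(r)=\xi\},\qquad b*\xi=\{\pt{r}\mid\rho(r)=\xi\}.
\end{equation}
By Lemma~\ref{lem:count}, the fibres of $\pi$ and $\rho$ over nonzero elements of $\nn$ have $m$ elements. As $\pi'\ne0$, the series $\pi$ has order $m$.

\subsection{The distinguished root}

From now on $u=t_1$, $v=t_2$ and $w=t_3$. Let $U,V\subset\nn$ be the fibres $\pi^{-1}(\pi(u))$ and $\rho^{-1}(\rho(v))$. Their elements are integral over $\Omega\ps{u}$ and $\Omega\ps{v}$ respectively. So they lie in finite extensions $\Omega\ps{\sigma_1}\supset\Omega\ps{u}$ and $\Omega\ps{\sigma_2}\supset\Omega\ps{v}$ inside $\OO$. For dimension reasons, $\Omega\ps{\sigma_1,\sigma_2,w}\subset\OO$ is a power series ring in three variables.

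\begin{proposition}\label{prop:root}
There is $G\in\Omega\ps{u,v}^\perf$ with $G(u,0)=u$ and $G(0,v)=v$ such that the $m^2$ elements $G(u',v')$, for $(u',v')\in U\times V$, are distinct, and for every $r\in\nn$,
\begin{equation}\label{eq:translations}
\pi(u)*\pt{r}=\{\pt{G(u',r)}\mid u'\in U\},\qquad
\pt{r}*\rho(v)=\{\pt{G(r,v')}\mid v'\in V\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $S=\pi(u)*b*\rho(v)$. By \eqref{eq:fibres} and associativity,
\[
S=\bigcup_{u'\in U}\pt{u'}*\rho(v)=\bigcup_{v'\in V}\pi(u)*\pt{v'}.
\]
Both unions are disjoint. Indeed, for distinct $u',u''\in U$, the resultant of the polynomials $P(z;\pt{u'},\rho(v))$ and $P(z;\pt{u''},\rho(v))$ lies in $\Omega\ps{\sigma_1,v}^\perf$. At $v=0$ it equals $\pm(\pt{u'}-\pt{u''})^{n^2}$, so it is nonzero. The second union is treated in the same way. By Lemma~\ref{lem:count} we get $|S|=m^2$, and the two partitions define a map $S\to U\times V$.

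Let $\OO'$ be the integral closure of $\Omega\ps{u,v}$ in $\OO$. It contains $S$. For $(u',v')\in U\times V$, the ring $\Omega\ps{\sigma_1,\sigma_2}$ is finite over $\Omega\ps{u',v'}$. So the substitution $(u,v)\mapsto(u',v')$ extends to an $\Omega$-automorphism $\tau$ of $\OO'$. Any such extension maps each subring finite over $\Omega\ps{u,v}$ into another one by a local homomorphism, and therefore commutes with the evaluation of power series. It fixes $\pi(u)$ and $\rho(v)$. Hence it permutes $S$, $U$ and $V$, compatibly with the map $S\to U\times V$. These automorphisms generate a group which is transitive on $U\times V$. The map is thus surjective, and so bijective.

Let $\pt{G}\in S$ be the element over $(u,v)$. It is fixed by all automorphisms of $\OO'$ over $\Omega\ps{u,v}$, so $G\in\Omega\ps{u,v}^\perf$. Applying $\tau$, we see that the element over $(u',v')$ is $\pt{G(u',v')}$. This proves distinctness. It also gives an identity
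\[
P(z;\pi(u),\pt{v})=\prod_{u'\in U}\bigl(z-\pt{G(u',v)}\bigr)^{e(u')},\qquad e(u')\ge1,
\]
in $\Omega\ps{\sigma_1,v}^\perf[z]$. Substituting $r$ for $v$ gives the first formula in \eqref{eq:translations}, and setting $\sigma_1=0$ gives $G(0,v)=v$. The remaining assertions are symmetric.
\end{proof}

\begin{proposition}\label{prop:fgl}
The series $G$ lies in $\Omega\ps{u,v}$ and is an FGL.
\end{proposition}
\begin{proof}
By \eqref{eq:translations}, the point $\pt{G(G(u,w),v)}$ belongs to
\[
(\pi(u)*\pt{w})*\rho(v)=\pi(u)*(\pt{w}*\rho(v)).
\]
Hence $G(G(u,w),v)=G(u',G(w,v'))$ in $\Omega\ps{\sigma_1,\sigma_2,w}^\perf$ for some $(u',v')\in U\times V$. Setting $w=0$ gives $G(u,v)=G(u',v')$, so $(u',v')=(u,v)$. Thus $G$ is associative.

Suppose that the characteristic is $p$. Write $G=g(u^\alpha,v^\beta)$ with $g\in\Omega\ps{X,Y}$ and $\alpha,\beta\in p^{\ZZ}$ as large as possible, so that $\partial_Xg\ne0$. Since $G(u,0)=u$, we have $\alpha\le1$. Let $g_1$ be obtained from $g$ by raising its coefficients to the power $\alpha$. Then
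\[
G(G(u,w),v)=g\bigl(g_1(u^{\alpha^2},w^{\alpha\beta}),v^\beta\bigr).
\]
By the chain rule, this has nonzero derivative with respect to the variable $u^{\alpha^2}$. On the other hand, $G(u,G(w,v))$ is a series in $u^\alpha$. If $\alpha<1$, then $u^\alpha$ is a power of $(u^{\alpha^2})^p$ and the derivative vanishes. Hence $\alpha=1$, and likewise $\beta=1$.

Commutativity follows from Theorem~\ref{thm:classical}(1).
\end{proof}

\subsection{The finite group}

\begin{proposition}\label{prop:existence}
The set $H=\{h\in u\Omega\ps{u}\mid\pi\circ h=\pi\}$ is a subgroup of $\Aut(G)$ of order $m$. Moreover $m\mid n$, and $P=P_{G,H,\pi}^{n/m}$ over $\Omega$.
\end{proposition}
\begin{proof}
Let $Q(t;T)\in\Omega\ps{t}[T]$ be the Weierstrass polynomial of $\pi(T)-\pi(t)$. It has degree $m$ and distinct roots. We now take $\Omega\ps{\sigma_1}$ and $\Omega\ps{\sigma_2}$ to be the rings of integers of the splitting fields of $Q(u;T)$ and $Q(v;T)$, and we put $V_1=\pi^{-1}(\pi(v))$. Computing $\pi(u)*\pi(v)*b$ in two ways by \eqref{eq:fibres} and \eqref{eq:translations} gives
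\begin{equation}\label{eq:saturated}
\pi^{-1}\bigl(\pi(u)*\pi(v)\bigr)=\{G(u',v')\mid u'\in U,\ v'\in V_1\}.
\end{equation}
The right-hand side is thus a union of fibres of $\pi$. Therefore
\[
Q(G(u,v);T)=\prod_{j=1}^m\bigl(T-G(u_j,v_j)\bigr)
\]
for some $u_j\in U$ and $v_j\in V_1$. Setting $\sigma_2=0$ shows that $u_1,\ldots,u_m$ are the $m$ distinct elements of $U$.

Fix $j$, and choose a monic irreducible factor $Q_0$ of $Q$ over $\Omega\ps{t}$ such that $Q_0(G(u,v);G(u_j,v_j))=0$. Setting $\sigma_2=0$ or $\sigma_1=0$ gives $Q_0(u;u_j)=Q_0(v;v_j)=0$. Let $v'$ be any root of $Q_0(v;T)$. Some automorphism of $\Omega\ps{\sigma_2}$ over $\Omega\ps{v}$ sends $v_j$ to $v'$; extend it by fixing $\sigma_1$. It follows that $G(u_j,v')$ is a root of $Q(G(u,v);T)$, so it equals $G(u_i,v_i)$ for some $i$. Setting $\sigma_2=0$ gives $i=j$, and then setting $\sigma_1=0$ gives $v'=v_j$.

As $Q_0$ is separable, it is linear, say $Q_0=T-h(t)$. Then $h\in H$, $u_j=h(u)$, $v_j=h(v)$ and
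\[
h(G(u,v))=G(h(u),h(v)).
\]
Since $j$ was arbitrary, $H$ has $m$ elements, all endomorphisms of $G$. They are invertible, because $\pi\circ h=\pi$ forces $h$ to have order one.

By \eqref{eq:saturated}, the roots of $P(z;\pi(u),\pi(v))$ are the series $\pi(G(u,h(v)))$ with $h\in H$. They are distinct by \eqref{eq:generic-coordinate}. The substitutions $v\mapsto h(v)$ fix the polynomial and permute these roots transitively, so all the multiplicities equal $n/m$.
\end{proof}

\section{Classification over Fields}\label{sec:fields}

\subsection{Uniqueness and descent}

If $K\subset K_1$ are algebraically closed fields, every element of $K_1\setminus K$ has an infinite orbit under $\Aut(K_1/K)$. So a finite set of power series over $K_1$ which is stable under this group consists of series over $K$.

\begin{lemma}\label{lem:uniqueness}
Let $(G,H,\pi)$ and $(\tilde G,\tilde H,\tilde\pi)$ be coset data over an algebraically closed field $K$ which define the same law $P$. Then there is a coordinate change $\varphi$ over $K$ with $\tilde\pi\circ\varphi=\pi$. Every such $\varphi$ is an isomorphism $G\to\tilde G$ carrying $H$ to $\tilde H$.
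\end{lemma}
\begin{proof}
Let $K_1$ be an algebraic closure of $K\ls{a}$, and choose $\tilde a\in K_1$ of positive valuation with $\tilde\pi(\tilde a)=\pi(a)$. Consider the polynomial $P(z;\pi(a),y)$ over $K_1\ls{y}$. It splits in the totally ramified extension $K_1\ls{v}$ given by $y=\pi(v)$. By \eqref{eq:generic-coordinate}, one of its roots differs from the constant $\pi(a)$ by a uniformizer. Hence $K_1\ls{v}$ is its splitting field. The same holds for the extension given by $y=\tilde\pi(\tilde v)$.

The two extensions are thus isomorphic, which means that $\tilde\pi\circ\varphi=\pi$ for some coordinate change $\varphi$ over $K_1$. There are finitely many such $\varphi$, and $\Aut(K_1/K)$ permutes them. So they are defined over $K$.

Transporting along $\varphi$, we may assume that $\tilde\pi=\pi$, and then $\tilde H=H$. Comparing roots of $P$ gives $\pi(\tilde G(u,v))=\pi(G(u,h(v)))$ for some $h\in H$. So $\tilde G(u,v)=h_1(G(u,h(v)))$ for some $h_1\in H$. Setting $v=0$ and then $u=0$ shows that $h_1=h=\mathrm{id}$.
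\end{proof}

\begin{theorem}[Classification]\label{thm:classification}
Let $P$ be an $n$-valued law of rank $m$ over an algebraically closed field $k$. Then $m\mid n$, and $P=P_{G,H,\pi}^{n/m}$ for a coset datum over $k$ which is unique up to a change of the coordinate $u$. Isomorphism classes of $n$-valued laws over $k$ correspond bijectively to isomorphism classes of pairs $(G,H)$ with $|H|$ dividing $n$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:existence} provides a datum $(G,H,\pi)$ over $\Omega$. Let $d$ be the order of $\pi'$, and put $N=2d+2$.

We first show that every $\pi_1\equiv\pi\pmod{u^N}$ has the form $\pi\circ\varphi$ for a coordinate change $\varphi$. Put $\varphi=u+\pi'(u)\delta$. By Taylor's formula, the equation $\pi\circ\varphi=\pi_1$ takes the form
\[
\delta+\delta^2E(u,\delta)=(\pi_1-\pi)/\pi'(u)^2
\]
for a power series $E$. The right-hand side lies in $u^2\Omega\ps{u}$, so there is a solution $\delta\in u^2\Omega\ps{u}$.

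Now let $Y\subset\Omega[u]/(u^N)$ be the orbit of $\pi$ under the algebraic group of coordinate changes modulo $u^N$. It is locally closed. The conjugates of $(G,H,\pi)$ under $\Aut(\Omega/k)$ all define $P$, so $Y$ is stable under $\Aut(\Omega/k)$ by Lemma~\ref{lem:uniqueness}. The closure and the boundary of $Y$ are therefore defined over $k$, and $Y$ has a $k$-point by the Nullstellensatz. Coordinate changes do not alter $d$. After two of them we may thus assume that $\pi\in k[u]$.

The finite set $H$ is then stable under $\Aut(\Omega/k)$. By Lemma~\ref{lem:uniqueness} with $\varphi=\mathrm{id}$, this group also fixes $G$. So the datum is defined over $k$. Uniqueness is Lemma~\ref{lem:uniqueness}. The last assertion follows, since $\psi_*P_{G,H,\pi}=P_{G,H,\psi\circ\pi}$ for every coordinate change $\psi$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:list}
Over an algebraically closed field of characteristic $p>0$, the isomorphism classes of $n$-valued laws are the following, each occurring once:
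\begin{enumerate}
\item the laws $p_m^{n/m}$ with $m\mid n$ and $p\nmid m$;
\item for each $\ell<\infty$ and each conjugacy class of subgroups $H\subset\mathbb{S}_\ell$ of order dividing $n$, the law $P_{G,H,\pi}^{n/|H|}$ with $G$ of height $\ell$.
\end{enumerate}
In characteristic zero the classes are the $p_m^{n/m}$ with $m\mid n$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:classical} and~\ref{thm:classification}, it remains to treat the additive law. Its automorphisms with derivative $1$ form a torsion-free group; in characteristic $p$ this holds because $k\{\!\{F\}\!\}$ is a domain. So $h\mapsto h'(0)$ identifies $H$ with $\mu_m$, where $m$ is invertible in $k$. The average
\[
\Psi=\frac1m\sum_{h\in H}h'(0)^{-1}h
\]
is an automorphism of the additive law satisfying $\Psi\circ h=h'(0)\Psi$. It carries $H$ to the group of scalars $\mu_m$, whose coset law is $p_m$.
\end{proof}

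The series $\Psi$ is the order-$m$ analogue of the frame of an involution in \cite{huang2026}. The characteristic zero case of the corollary is Kornev's.

\begin{corollary}[Kholodov's conjecture]
Every elementary $n$-valued law over an integral domain equals $p_m^{n/m}$ for some $m\mid n$.
\end{corollary}
\begin{proof}
We may work over an algebraically closed field $k$ and write $P=P_{G,H,\pi}^{n/m}$. By homogeneity, $(G,H,c\pi)$ defines the same law for every $c\in k^\times$. Lemma~\ref{lem:uniqueness} gives an automorphism $\varphi$ of $G$ with $\varphi'(0)^m=c$. As $k^\times$ is infinite, $G$ cannot have finite height. By the preceding proof we may assume that $G=u+v$ and $H=\mu_m$. Then
\[
P(z;\pi(u),\pi(v))=\prod_{\zeta^m=1}(z-\pi(u+\zeta v))^{n/m}.
\]
Give $z$ weight $m$ and $u,v$ weight one. The terms of lowest weight show that $P=p_m^{n/m}$.
\end{proof}

\begin{corollary}
Every $n$-valued law over a reduced ring is commutative.
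\end{corollary}
\begin{proof}
A reduced ring embeds in a product of algebraically closed fields, and coset laws are commutative.
\end{proof}

\begin{corollary}\label{cor:tame}
Let $P$ be an $n$-valued law of rank $m$ over an algebraically closed field in which $m$ is invertible. Then $P=P_G^{n/m}$ for an $m$-equivariant FGL $G$.
\end{corollary}
\begin{proof}
Take an $m$-th root of $\pi$ as the coordinate. Then $\pi=u^m$ and $H=\mu_m$.
\end{proof}

\section{The Buchstaber Ring}\label{sec:buchstaber-ring}

\subsection{Separable laws away from \texorpdfstring{$n$}{n}}

Over a ring with nilpotents, we first construct a root with poles. Associativity then shows that the poles are absent.

\begin{proposition}\label{prop:bijection}
Let $R$ be a $\ZZ[1/n]$-algebra. The map $G\mapsto P_G$ is a bijection from $n$-equivariant FGLs over $R$ to commutative separable $n$-valued laws over $R$.
\end{proposition}
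\begin{proof}
Let $P$ be a commutative separable law. We construct the inverse map in three steps.

Step 1: the distinguished root. Let $\mathcal U$ be the set of $f\in R\ls{x}$ such that the coefficients of $f-1$ in degrees $\le0$ are nilpotent. Each such $f$ is the product of an element of $1+xR\ps{x}$ and an element $1+\nu$, where $\nu$ has its coefficients in a nilpotent ideal. So $\mathcal U$ is a group of units, and the binomial series provides $n$-th roots in it. These roots are unique, because $1+f+\cdots+f^{n-1}\in n\,\mathcal U$ is a unit.

Apply Corollary~\ref{cor:tame} and \eqref{eq:aP} at each prime of $R$. We find that $-a_P(x)/(n^nx^{n-1})$ lies in $\mathcal U$. Let $\kappa(x)\in\mathcal U$ be its $n$-th root.

Put $K=R\ls{u}$. We look for $g=u+vf$, with $f\in K\ps{v}$, such that $P(g^n;u^n,v^n)=0$. By \eqref{eq:A}, the left-hand side is $v^n$ times a polynomial in $f$ over $K\ps{v}$. Modulo $v$ this polynomial is
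\[
n^nu^{n(n-1)}\bigl(f^n-\kappa(u^n)^n\bigr).
\]
By Hensel's lemma there is a unique solution $g(u,v)\in K\ps{v}$ such that $g\equiv u\pmod v$ and the coefficient of $v$ lies in $\mathcal U$, taken in the variable $u$. That coefficient is $\kappa(u^n)$.

For the identities that follow, we may replace $R$ by the faithfully flat extension obtained by adjoining a root $\zeta$ of the $n$-th cyclotomic polynomial. Then $1-\zeta^i$ is a unit for $0<i<n$. Uniqueness gives $g(\zeta u,\zeta v)=\zeta g(u,v)$. The series $g(u,\zeta^iv)^n$ are roots of $P(z;u^n,v^n)$, and their differences are $v$ times units. Hence
\begin{equation}\label{eq:split}
P(z;u^n,v^n)=\prod_{i=0}^{n-1}\bigl(z-g(u,\zeta^iv)^n\bigr).
\end{equation}

Step 2: associativity. Using Taylor expansions with divided derivatives, define
\[
r_{ij}=g(g(u,\zeta^iv),\zeta^jw)\in K\ps{v,w},\qquad r=g(u,g(v,w))\in K\ls{v}\ps{w}.
\]
By Remark~\ref{rem:norm} and \eqref{eq:split}, the polynomial $P^{(2)}(z;u^n,v^n,w^n)$ equals $\prod_{i,j}(z-r_{ij}^n)$ and vanishes at $z=r^n$. We claim that $r^n-r_{ij}^n$ is a non-zero-divisor in $K\ls{v}\ps{w}$ whenever $(i,j)\ne(0,0)$.

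If $i\ne0$, its constant term in $w$ is $g(u,v)^n-g(u,\zeta^iv)^n$, which is a unit of $K\ls{v}$. If $i=0$ and $j\ne0$, it equals $w\,(n\,g(u,v)^{n-1}D+O(w))$, where
\[
D=\partial_vg(u,v)\,\kappa(v^n)-\zeta^j\kappa(g(u,v)^n).
\]
Modulo a nilpotent ideal of $R$ we have $\kappa\in1+xR\ps{x}$. There $D$ lies in $K\ps{v}$ and has the invertible constant term $(1-\zeta^j)\kappa(u^n)$. So $D$ is a unit of $K\ls{v}$, and the claim follows.

Hence $r^n=r_{00}^n$. Both $r$ and $r_{00}$ are congruent modulo $w$ to the unit $g(u,v)$, and $n$ is invertible. Therefore
\begin{equation}\label{eq:associative}
g(u,g(v,w))=g(g(u,v),w).
\end{equation}

Step 3: regularity. The series $\theta(T)=g(u,T)-u$ is a coordinate change over $K$. Put
\[
g_1=\theta^{-1}\bigl(g(g(u,v),w)-u\bigr)\in K\ps{v,w}.
\]
By \eqref{eq:associative} we have $\theta(g_1)=\theta(g(v,w))$ in $K\ls{v}\ps{w}$. Both arguments are congruent to $v$ modulo $w$, and $\theta'(v)$ is a unit. So $g(v,w)=g_1$. In particular $g(v,w)$ contains no negative powers of $v$, that is, $g\in R\ps{u,v}$.

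The series $g(0,v)=\kappa(0)v+\cdots$ is a coordinate change. By \eqref{eq:associative} it is idempotent, so $g(0,v)=v$. Since $P$ is commutative, $g(v,u)$ satisfies the conditions characterizing $g(u,v)$, and so equals it. Thus $g$ is an $n$-equivariant FGL, and $P=P_g$ by \eqref{eq:split}. Conversely, if $P=P_G$, then $G$ satisfies the conditions characterizing $g$, so $G=g$.
\end{proof}

\subsection{Lazard-type theorem}\label{subsec:lazard}

Let $\B_n$ be the ring generated by the coefficients of a general $P$, modulo the relations given by the axioms and by commutativity.

\begin{theorem}[Lazard-type]
There is a decomposition $\B_n[1/n]\cong\prod_{m\mid n}\B_{n,m}$ such that the laws $P_G^{n/m}$ induce isomorphisms
\[
(\B_{n,m})_{\mathrm{red}}\cong L_m[1/n],\qquad\B_{n,n}\cong L_n[1/n].
\]
\end{theorem}
\begin{proof}
Let $G$ be the universal $m$-equivariant FGL, and let $R_0\subset L_m[1/n]$ be the image of the map $\B_n[1/n]\to L_m[1/n]$ classifying $P_G^{n/m}$. As $n/m$ is invertible, the binomial series recovers $t^mP_G(1/t;x,y)$ from its $(n/m)$-th power. So $P_G$ is a commutative law over $R_0$.

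By \eqref{eq:aP}, the series $a_{P_G}$ is nonzero over every residue field $F$ of $R_0$. Then \eqref{eq:A} is an Eisenstein polynomial over $F\ls{x}\ps{y}$ whose degree $m$ is invertible. Hence $P_G$ is separable over $R_0$. Proposition~\ref{prop:bijection}, applied to both $R_0$ and $L_m[1/n]$, shows that $G$ is defined over $R_0$. Thus $R_0=L_m[1/n]$.

The schemes $\Spec L_m[1/n]$, for $m\mid n$, are therefore reduced closed subschemes of $\Spec\B_n[1/n]$. They cover it by Corollary~\ref{cor:tame}. They are disjoint, because the universal law has rank $m$ on the $m$-th one. This gives the decomposition and the first isomorphism. Finally, $\B_{n,n}$ represents commutative separable laws, so the second isomorphism is Proposition~\ref{prop:bijection}.
\end{proof}

\begin{remark}
The other factors need not be reduced. The degree zero part of $\B_2$ is $\ZZ[\gamma]/((\gamma+2)(\gamma-2)^2)$ \cite{buchstaber1975,cdfh2024}, so $\B_{2,1}$ contains nonzero nilpotents.
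\end{remark}

\section{Deformations}\label{sec:deformations}

We no longer assume that $n$ is invertible. In this section $k$ is algebraically closed, and a bar denotes reduction to $k$.

\subsection{Small extensions}\label{subsec:small}

Let $R$ be an Artinian local ring with residue field $k$. Let $I=R\epsilon$ be a proper ideal of length one, and put $R_0=R/I$. For a list of variables $u$, localize $R\ps{u}$ at the kernel of $R\ps{u}\to k\ps{u}$, and let $R\{u\}$ be the preimage of $R_0\ps{u}$ in this localization. Its elements have the form
\[
F=F_1+\epsilon F_2,\qquad F_1\in R\ps{u},\quad F_2\in\Frac k\ps{u}.
\]
Those with $\bar F_1\ne0$ are non-zero-divisors. For a tuple $f=f_1+\epsilon f_2$ in which $f_1$ has no constant term, put
\[
F(f)=F_1(f_1)+\epsilon\bigl(d\bar F_1(\bar f_1)\cdot f_2+F_2(\bar f_1)\bigr).
\]
This is defined whenever the denominator of $F_2$ does not vanish at $\bar f_1$. Substitution is independent of the decompositions, is a ring homomorphism in $F$, and is associative.

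Given an FGL $\bar G$ over $k$, we write $u\oplus v=\bar G(u,v)$ and $\omega(u)=\partial_v\bar G(u,0)\in k\ps{u}^\times$. Differentiating the associativity axiom gives
\begin{equation}\label{eq:omega}
\partial_u\bar G(u,v)\,\omega(u)=\omega(u\oplus v)=\partial_v\bar G(u,v)\,\omega(v).
\end{equation}

\begin{lemma}\label{lem:hom}
Let $G$ and $\tilde G$ be FGLs over $R$, both reducing to $\bar G$. Let $\varphi\in R\{u\}$ lift a coordinate change over $R_0$ and satisfy $\varphi(G(u,v))=\tilde G(\varphi(u),\varphi(v))$. Then $\varphi\in uR\ps{u}$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_1+\epsilon\,\omega(\bar\varphi_1(u))f(u)$ with $\varphi_1\in uR\ps{u}$ and $f\in k\ls{u}$. By \eqref{eq:omega}, the hypothesis implies that $f(u\oplus v)-f(u)-f(v)\in k\ps{u,v}$. The first two terms have no pole along $v=0$, so $f\in k\ps{u}$. Finally, $e=\varphi(0)\in I$ satisfies $e=\tilde G(e,e)=2e$, so $e=0$.
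\end{proof}

\begin{proposition}\label{prop:small}
Let $P$ be a commutative $n$-valued law over $R$ whose reduction to $R_0$ is defined by a coset datum $(G_0,H_0,\pi_0)$ of order $n$. Then this datum lifts to a datum defining $P$. Any two such lifts differ by a unique coordinate change congruent to $u$ modulo $I$.
\end{proposition}
\begin{proof}
Choose a lift $\pi_1\in u^nR\ps{u}$ of $\pi_0$, and for now put $\pi=\pi_1$. We use the following principle.
\begin{quote}
$(\dagger)$ Let $Q$ be a monic polynomial over $R\{u\}$ whose reduction $\bar Q$ has no repeated roots. Let $f_0\in R_0\ps{u}$ have zero constant term and nonzero reduction, and suppose that $Q(\pi_0(f_0))=0$ over $R_0$. Then $f_0$ has a unique lift $f\in R\{u\}$ with $Q(\pi(f))=0$.
\end{quote}
Indeed, adding $\epsilon\delta$ to $f$ changes $Q(\pi(f))$ by $\epsilon\,\bar Q'(\bar\pi(\bar f))\,\bar\pi'(\bar f)\,\delta$, and the coefficient of $\delta$ is nonzero.

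Step 1: a law with poles. Apply $(\dagger)$ to $P(z;\pi(u),\pi(v))$ and to $z-\pi(u)$. We obtain a lift $g\in R\{u,v\}$ of $G_0$, and lifts $h\in R\{u\}$ of the elements of $H_0$ with $\pi\circ h=\pi$. By uniqueness the lifts $h$ form a group $H$, and
\[
g(u,v)=g(v,u),\qquad h(g(u,v))=g(h(u),h(v)).
\]
By Remark~\ref{rem:norm}, the images of $g(g(u,v),w)$ and $g(u,g(v,w))$ under $\pi$ are roots of $P^{(2)}(z;\pi(u),\pi(v),\pi(w))$. The reduction of this polynomial has no repeated roots, so $g$ is associative. The $n$ roots $\pi(g(u,h(v)))$ of $P(z;\pi(u),\pi(v))$ have distinct reductions, whence
\begin{equation}\label{eq:rational-coset}
P(z;\pi(u),\pi(v))=\prod_{h\in H}\bigl(z-\pi(g(u,h(v)))\bigr).
\end{equation}

Step 2: regularity of $g$ and $H$. Write $g=G_1+\epsilon\,\omega(u\oplus v)\,c(u,v)$, where $G_1$ is a power series without constant term lifting $G_0$, and $c\in\Frac k\ps{u,v}$. By \eqref{eq:omega}, associativity implies
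\[
c(v,w)-c(u\oplus v,w)+c(u,v\oplus w)-c(u,v)\in k\ps{u,v,w}.
\]
For $f\in k\ls{u}$, put $\varphi=u+\epsilon\,\omega(u)f(u)$. Replace $g$, $h$ and $\pi$ by $\varphi^{-1}(g(\varphi(u),\varphi(v)))$, $\varphi^{-1}\circ h\circ\varphi$ and $\pi\circ\varphi$. This preserves all the identities of Step 1, and it adds $f(u)+f(v)-f(u\oplus v)$ to $c$. By Lemma~\ref{lem:cocycle} we can choose $f$ so that $c$ becomes a power series. Adjusting the constant term of $f$, we can also arrange that $c(0,0)=0$.

Now $g\in R\ps{u,v}$ and $g(0,0)=0$. By associativity, $g(u,0)$ is an idempotent coordinate change, so it equals $u$. Thus $g$ is an FGL. By Lemma~\ref{lem:hom}, $H\subset\Aut(g)$.

Step 3: regularity of $\pi$. At this point $\pi=\pi_1+\epsilon f_1$ with $f_1\in k\ls{u}$. Put $K=R\ls{u}$. The element $s=\pi(g(u,v))-\pi(u)$ lies in $vK\ps{v}$. By \eqref{eq:A},
\[
\Phi(y):=P(\pi(u)+s;\pi(u),y)=s^n+yA(s,\pi(u),y)\in K\ps{v,y}.
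\]
Equation \eqref{eq:rational-coset} gives
\[
\Phi(\pi_1(v))+\epsilon\,(\partial_y\bar\Phi)(\bar\pi(v))\,f_1(v)=0
\]
in $K\ls{v}$. The first term lies in $v^nK\ps{v}$. The series $(\partial_y\bar\Phi)(\bar\pi(v))\in k\ls{u}\ps{v}$ is a unit, because its constant term is $a_{\bar P}(\bar\pi(u))\ne0$. Hence $f_1\in u^nk\ps{u}$. So $(g,H,\pi)$ is a coset datum, and it defines $P$ by \eqref{eq:rational-coset}.

For uniqueness, let $(G,H,\pi)$ and $(\tilde G,\tilde H,\tilde\pi)$ be two lifts. Apply $(\dagger)$ with $\tilde\pi$ in place of $\pi$. It gives a unique lift $\varphi\in R\{u\}$ of $u$ with $\tilde\pi\circ\varphi=\pi$. It also shows that $\varphi$ intertwines $G$ with $\tilde G$ and $H$ with $\tilde H$. By Lemma~\ref{lem:hom}, $\varphi$ is a coordinate change.
\end{proof}

\subsection{Lubin--Tate-type theorem}

\begin{theorem}[Lubin--Tate-type]\label{thm:deformation}
Let $R$ be a complete Noetherian local ring with residue field $k$, and let $P$ be a commutative separable $n$-valued law over $R$. Every coset datum defining $\bar P$ lifts to one defining $P$. The lift is unique up to a unique coordinate change reducing to the identity.
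\end{theorem}
\begin{proof}
Write $R$ as the limit of a tower of Artinian quotients, starting at $k$, whose transition maps have kernels of length one. Apply Proposition~\ref{prop:small} at each stage.
\end{proof}

Such a datum for $\bar P$ exists by Theorem~\ref{thm:classification}. The choice of $\pi$ amounts to a choice of coordinate for $P$. So commutative deformations of $\bar P$ and deformations of the pair $(\bar G,\bar H)$ correspond bijectively, both taken up to isomorphisms reducing to the identity.

\begin{example}
Let $n=p=2$. By Corollary~\ref{cor:list} there is exactly one separable law for each finite height $\ell$, with $\bar H=\{\pm1\}$. This group lifts to every deformation of $\bar G$. By \cite{lubintate1966}, the universal commutative deformation ring of the two-valued law is therefore $W(k)\ps{u_1,\ldots,u_{\ell-1}}$.
\end{example}

\begin{corollary}
Let $k$ have characteristic $p$, and let $\bar P$ be the separable law defined by $(\bar G,\bar H,\bar\pi)$. Then $\bar P$ lifts to a complete Noetherian local domain of characteristic zero with residue field $k$ if and only if $\bar H$ is cyclic.
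\end{corollary}
\begin{proof}
A lift to such a domain $R$ is commutative, since $R$ is reduced. It is separable, since its discriminant has nonzero reduction. By Theorem~\ref{thm:deformation}, $\bar H$ acts faithfully on an FGL over $R$. It therefore embeds in $R^\times$ and is cyclic.

Conversely, it suffices to lift the pair $(\bar G,\bar H)$. If $\bar G$ is additive, then $\bar P$ is isomorphic to $p_n$, which lifts to $W(k)$. Otherwise a generator $h$ of $\bar H$ generates a subring $O=\ZZ_p[h]$ of the endomorphism ring, and $O$ is the ring of integers of a cyclotomic extension of $\QQ_p$. Thus $\bar G$ is a formal $O$-module over $k$. The universal formal $O$-module law is defined over a polynomial ring over $O$ \cite[Proposition~1.4]{drinfeld1974}. Hence $\bar G$ lifts, with its $O$-action, to the complete unramified extension of $O$ with residue field $k$.
\end{proof}

\begin{example}
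The automorphism group of the supersingular elliptic curve in characteristic $2$ contains the quaternion group of order $8$. It acts faithfully on the formal group of the curve. The resulting $8$-valued formal group admits no such lift to characteristic zero, whereas every ordinary formal group law does.
\end{example}

\appendix

\section{Rational Cocycles}\label{app:cocycles}

\subsection{Removing poles}

Let $\oplus$ be an FGL over an algebraically closed field $k$.

\begin{lemma}\label{lem:cocycle}
Let $c\in\Frac k\ps{u,v}$, and suppose that
\[
\delta c:=c(v,w)-c(u\oplus v,w)+c(u,v\oplus w)-c(u,v)\in k\ps{u,v,w}.
\]
Then there is $f\in k\ls{u}$ such that $c(u,v)+f(u)+f(v)-f(u\oplus v)\in k\ps{u,v}$.
\end{lemma}
\begin{proof}
The two middle terms of $\delta c$ have no pole along $v=0$. So $c(u,v)$ and $c(v,w)$ have the same polar part as Laurent series in $v$. The coefficients of this polar part lie in $k\ls{u}\cap k\ls{w}=k$. Call it $-f(v)$. Adding $f(u)+f(v)-f(u\oplus v)$ to $c$ does not change $\delta c$. We may thus assume that $c$ has no pole along $u=0$ or $v=0$.

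Write $c=c_1/c_2$ with $c_1,c_2$ coprime, so that $c_2$ is divisible by neither $u$ nor $v$. Suppose that $D$ is an irreducible factor of $c_2$. Parametrize the curve $D=0$ by series $u(\tau),v(\tau)\in\tau k\ps{\tau}$, both of which are nonzero. Then the three series
\[
c_2(v(\tau),w),\qquad c_2(u(\tau),v(\tau)\oplus w),\qquad c_2(u(\tau)\oplus v(\tau),w)
\]
are nonzero. Indeed, each substitution is injective on $k\ps{u,v}$, except for the last one when $u(\tau)\oplus v(\tau)=0$, and in that case we use $c_2(0,w)\ne0$.

So the first three terms of $\delta c$ have no pole along the prime divisor $D(u,v)=0$ of $k\ps{u,v,w}$, while the fourth has one. This contradicts the hypothesis. Hence $c_2$ is a unit.
\end{proof}

\begin{thebibliography}{CDFH24}

\bibitem[BN71]{bn1971}
V.~M. Buchstaber and S.~P. Novikov, \emph{Formal groups, power systems and Adams operators}, Mat. Sb. \textbf{84} (1971), 81--118.

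\bibitem[Buc75]{buchstaber1975}
V.~M. Buchstaber, \emph{Two-valued formal groups. Algebraic theory and applications to cobordism. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 1044--1064.

\bibitem[Buc06]{buchstaber2006}
V.~M. Buchstaber, \emph{$n$-valued groups: theory and applications}, Mosc. Math. J. \textbf{6} (2006), 57--84.

\bibitem[Buj12]{bujard2012}
C.~Bujard, \emph{Finite subgroups of extended Morava stabilizer groups}, arXiv:1206.1951.

\bibitem[CDFH24]{cdfh2024}
D.~Coulette, F.~D\'eglise, J.~Fasel and J.~Hornbostel, \emph{Formal ternary laws and Buchstaber's $2$-groups}, Manuscripta Math. \textbf{174} (2024); arXiv:2112.03646.

\bibitem[Dri74]{drinfeld1974}
V.~G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. \textbf{94} (1974), 594--627.

\bibitem[Haz78]{hazewinkel1978}
M.~Hazewinkel, \emph{Formal Groups and Applications}, Academic Press, 1978.

\bibitem[Hew95]{hewett1995}
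T.~Hewett, \emph{Finite subgroups of division algebras over local fields}, J. Algebra \textbf{173} (1995), 518--548.

\bibitem[Hua26]{huang2026}
T.~Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

\bibitem[Kho81]{kholodov1981}
A.~N. Kholodov, \emph{Algebraic theory of multi-valued formal groups}, Mat. Sb. \textbf{114(156)} (1981), 299--321; Math. USSR-Sb. \textbf{42} (1982), 265--285.

\bibitem[Kho84]{kholodov1984}
A.~N. Kholodov, \emph{Classification of six-valued, seven-valued and eight-valued elementary formal groups}, 1984; see the account in \cite[\S1]{kornev2026}.

\bibitem[Kor26]{kornev2026}
M.~Kornev, \emph{$n$-valued analogue of Abel's theorem}, arXiv:2610.14044.

\bibitem[Laz55]{lazard1955}
M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France \textbf{83} (1955), 251--274.

\bibitem[LT66]{lubintate1966}
J.~Lubin and J.~Tate, \emph{Formal moduli for one-parameter formal Lie groups}, Bull. Soc. Math. France \textbf{94} (1966), 49--59.

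\bibitem[Wei55]{weil1955}
A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\end{thebibliography}

\end{document}
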